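# Quantum Communication with Unordered Carriers: Capacities under Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum carriers that are transported or stored without labels may reach the receiver in an unknown order. The limits of communication in this situation are understood when the carriers are otherwise undisturbed, and the effect of noise has been left open. We study $M$ carriers, each consisting of $\beta\log M$ uses of a quantum channel, that are permuted uniformly at random. We show that for every channel the permutation lowers the entanglement-assisted capacity by exactly $1/\beta$, until it reaches zero. We also determine the quantum capacity for every degradable channel and every $\beta$, and for every channel once the carriers are short enough. Attaching an index to each carrier can be far from optimal: for sufficiently noisy carriers, losing the order costs no quantum capacity at all.

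## 1 Introduction

Coding theorems for quantum channels assume that the receiver knows which output belongs to which input. This knowledge is a shared reference frame for the symmetric group [1], and it can be lost. Packets may take different routes through a network, and atoms may be rearranged in a memory. Diebra et al. [2] call this *positional uncertainty*.

If reordering is the only disturbance, the problem belongs to representation theory. Information can be placed in subsystems on which permutations act trivially, and quantum carriers then do much better than classical ones [2, 3, 4]. These arguments give no capacity in the presence of noise, because noise moves the state out of the protected subsystem. Robustness to noise is named as an open direction in [2].

We address this question at the level of capacities. A codeword occupies $M$ carriers. Each carrier consists of $L\approx\beta\log M$ systems, each system passes through a channel $\mathcal N$, and the carriers are then shuffled. This is the quantum version of the noisy shuffling channel of [5]. The entropy of the shuffle is asymptotically $b=1/\beta$ bits per channel use, so in this regime noise and loss of order compete on the same scale.

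### 1.1 Contributions

**Capacity with entanglement assistance:** Let $C_{\rm ea}(\mathcal N)$ be the usual entanglement-assisted classical capacity. For every $\mathcal N$ and $\beta$, we prove that the shuffled channel has entanglement-assisted capacity
$$\big(C_{\rm ea}(\mathcal N)-1/\beta\big)^+ .$$
No assumption on the symmetry or strength of the noise is needed.

**Capacity for quantum information:** Let $I_c(\rho)$ be the coherent information of an input $\rho$, and let $I_{\rm env}(\rho)$ be its mutual information with the environment. For every degradable channel, we prove that the quantum capacity is
$$\max_\rho\Big[I_c(\rho)-\tfrac12\big(1/\beta-I_{\rm env}(\rho)\big)^+\Big]^+ .$$
The first $I_{\rm env}$ bits of uncertainty about the order are thus free, and each further bit costs half a qubit. For example, qubits that are erased with probability $p<1/2$ keep their full capacity $1-2p$ exactly when $\beta\ge 1/(2p)$.

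The same rate is achievable for every channel, and it is optimal whenever $1/\beta$ exceeds an explicit threshold. This gives a single-letter quantum capacity for the depolarizing channel with short carriers.

**An inequality for exchangeable states:** Both converses rest on a new bound on conditional mutual information (Lemma 1). It shows that observing $m$ carriers of an exchangeable state reduces what one further noisy carrier can reveal by about $\log m$ bits. The bound depends on the noisy channel rather than on the input dimension.

### 1.2 Related literature

For classical carriers, Shomorony and Heckel [5] found the capacity $(1-1/\beta)^+$ without noise. They also proved that the binary symmetric channel loses $1/\beta$ in a low-noise regime. Weinberger and Merhav [6] gave bounds for general discrete channels, and Liu and Raviv [7] recently settled the binary symmetric case at all noise levels. Theorem 1 contains this last converse as a special case.

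For quantum carriers, von Korff and Kempe [3] and Hayashi, Hashimoto and Horibe [4] showed that a local dimension of order $\sqrt M$ suffices to identify a permutation of $M$ systems. Diebra et al. [2] counted zero-error classical messages, with and without an ancilla, and announced further work on quantum information. These works treat noiseless carriers. We know of no earlier capacity theorem for noisy quantum carriers in our regime.

Our codes are built from permutation-invariant codes [8]. Such codes attain positive rates against deletions and erasures when the local dimension grows linearly with the length [9]. For a fixed local dimension, their communication rates are studied in [10, 11].

Our proofs adapt several known techniques. Conditioning on a few systems of a symmetric state is used in the de Finetti theorems of Brandão and Harrow [12]. Bounds of the form $\log(1+K/m)$ appear in the convex-split lemma [13], which concerns a specific mixture rather than an arbitrary exchangeable state. Truncation by typical projectors is used in the quantum reverse Shannon theorem [14]. Lemma 4 is a version of the additivity arguments in [15, 16].

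## 2 Problem setting and channel model

All systems are finite-dimensional, logarithms are base two, and $x^+=\max\{x,0\}$. Let $\mathcal N:A\to B$ be a channel with isometric extension $V:A\to BE$ and complementary channel $\mathcal N^c$. We take $B$ and $E$ to be the supports of $\mathcal N(\mathbb 1)$ and $\mathcal N^c(\mathbb 1)$. The channel is *degradable* if $\mathcal N^c=\mathcal D\circ\mathcal N$ for some channel $\mathcal D$.

For a state $\rho$ on $A$, let $S_A,S_B,S_E$ be the entropies of $\rho,\mathcal N(\rho),\mathcal N^c(\rho)$, and define
$$I_c(\rho)=S_B-S_E,\qquad I(\rho)=S_A+I_c(\rho),\qquad I_{\rm env}(\rho)=S_A-I_c(\rho).$$
Then $C_{\rm ea}(\mathcal N)=\max_\rho I(\rho)$ [17]. The usual quantum capacity is denoted by $Q(\mathcal N)$.

Fix $\beta>0$, and set $b=1/\beta$, $L=\lceil\beta\log M\rceil$ and $n=ML$. A carrier is $\mathbf A=A^{\otimes L}$, with output $\mathbf B=B^{\otimes L}$ and environment $\mathbf E=E^{\otimes L}$. The *quantum shuffling channel* acts on $\mathbf A_1\cdots\mathbf A_M$ as follows:

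1. The channel $\mathcal N$ is applied independently to each of the $n$ systems.
2. The $M$ output carriers are permuted uniformly at random. Neither the sender, Alice, nor the receiver, Bob, is told the permutation.

In an *entanglement-assisted code*, Alice and Bob share an arbitrary state in advance, and Alice sends one of $k$ equally likely messages. In a *quantum code*, Alice prepares a state on $R\mathbf A^M$ with $|R|=k$, and Bob must produce a system that is maximally entangled with $R$. In both cases the rate is $(\log k)/n$. The capacities $C_{\rm ea}(\mathcal N,\beta)$ and $Q(\mathcal N,\beta)$ are the suprema of the rates at which the error probability, or the infidelity, vanishes as $M\to\infty$.

We use strong subadditivity and its usual consequences, together with the following facts. Below, $c(\epsilon)$ and $e(\epsilon)$ depend only on $\epsilon$, and $e(\epsilon)\to0$ as $\epsilon\to0$.

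- **(F1)** Adding a system $X$ to any argument of a conditional mutual information changes it by at most $2\log|X|$.
- **(F2)** If two states are within trace distance $\epsilon$, their values of $S(X|Y)$ differ by at most $2\epsilon\log|X|+2$ [18].
- **(F3)** Let $\omega_{RO}$ result from sending part of a pure state through a channel with output $O$. If $0\le T\le\mathbb 1$ and ${\rm Tr}\,T\omega\ge1-2\epsilon$, then one use of the channel supports an entanglement-assisted code with error at most $e(\epsilon)$ and $\log k\ge-\log{\rm Tr}\,T(\omega_R\otimes\omega_O)-c(\epsilon)$ [19].
- **(F4)** In the same setting, if $G$ is the environment, one use supports a quantum code with infidelity at most $e(\epsilon)$ and $\log k\ge H^\epsilon_{\min}(R|G)-c(\epsilon)$ [20, 21].
- **(F5)** For $t\ge c(\epsilon)$ independent copies of a state on $RG$, we have $H_{\min}^\epsilon(R^t|G^t)\ge tS(R|G)-c(\epsilon)\sqrt t\,(1+\log|R|)$ [22].

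Throughout Sections 3 and 4, except in Lemmas 1 and 2, we set $m=\lfloor M/L\rfloor$. Note that $\log m=bL-O(\log L)$.

## 3 The entanglement-assisted capacity

We begin with the assisted capacity, whose converse also provides the main tools for Section 4.

**Theorem 1.** *For every channel $\mathcal N$ and every $\beta>0$,*
$$C_{\rm ea}(\mathcal N,\beta)=\big(C_{\rm ea}(\mathcal N)-b\big)^+.$$

For achievability, Bob tests all orders at once. Let $\omega_{RB}$ be the output for a purification of an input maximizing $I(\rho)$, and put $\tau=(\omega_R\otimes\omega_B)^{\otimes n}$. By the quantum Stein lemma [23], there is a test $T$ with
$${\rm Tr}\,T\omega^{\otimes n}\ge1-\epsilon,\qquad {\rm Tr}\,T\tau\le2^{-nC_{\rm ea}(\mathcal N)+o(n)}.$$
Let $T_\pi$ be $T$ with the output carriers permuted by $\pi$. Set $\Sigma=\sum_\pi T_\pi$ and $T'=\Sigma(\Sigma+\epsilon)^{-1}$.

The function $x/(x+\epsilon)$ is operator monotone, so $T'\ge T_\pi/(1+\epsilon)$ for every $\pi$. Hence $T'$ accepts the shuffled state with probability at least $1-2\epsilon$. The product of the marginals of the shuffled state is still $\tau$, which is permutation invariant, and so
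$${\rm Tr}\,T'\tau\le\epsilon^{-1}M!\;{\rm Tr}\,T\tau\le2^{-n(C_{\rm ea}(\mathcal N)-b)+o(n)}.$$
Fact (F3), followed by $\epsilon\to0$, proves achievability.

### 3.1 Motivation for the converse

Two upper bounds are immediate. Ignoring the shuffle gives $C_{\rm ea}(\mathcal N)$. Ignoring the noise and counting permutation-invariant operators, as in [2], gives $(2\log|B|-b)^+$. We need to show that the two losses add up. One cannot simply subtract the entropy of the permutation, since the permutation does nothing to a symmetric input.

There are two competing possibilities. If the carriers are easy to tell apart at the output, the shuffle destroys about $\log M$ bits per carrier. If they are not, each output resembles many others and can be predicted from a small sample. The classical converse in [5] quantifies a trade-off of this kind using Hamming distances.

Entangled carriers have no individual values between which to measure distances. We instead compare the averages of one observable over two disjoint samples of carriers. The two averages can be made to commute, and this reduces the trade-off to an inequality for two classical random variables.

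### 3.2 Converse

In the following lemma, $A$ and $B$ are arbitrary systems.

**Lemma 1.** *Let $\psi$ be a state on $ZA_1\cdots A_{2m}$ that is invariant under permutations of the $A_i$, and let $C=A_1\cdots A_m$. Let $\mathcal M:A\to B$ be completely positive, with Choi operator $J=\sum_{a,a'}|a\rangle\langle a'|\otimes\mathcal M(|a\rangle\langle a'|)$, and put $K=|B|\,\|J\|_\infty$. Obtain $\omega_{ZCB}$ by applying $\mathcal M$ to $A_{2m}$ and discarding $A_{m+1}\cdots A_{2m-1}$. If ${\rm Tr}\,\omega=1$, then*
$$I(Z;B|C)_\omega\le1+\log(1+4K/m).$$

*Proof.* Let $\Theta$ be the tensor product of a purification of $\psi$ and the standard maximally entangled vector on $B\bar B$. Its marginal on $ZCB$ is $\tau=\psi_{ZC}\otimes\mathbb 1/|B|$.

Let $h_i=|B|J^{T_A}$ act on $A_iB$, where $T_A$ is the partial transpose. Let $y_i=|B|J^{T}$ act on $A_i\bar B$. Both operators are Hermitian, and $0\le y_i\le K$. Moving an operator across the maximally entangled vector transposes it, so $h_i\Theta=y_i\Theta$. Define
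$$X=\frac1m\sum_{i\le m}h_i,\qquad Y=\frac1m\sum_{i>m}y_i .$$
These operators act on disjoint systems. They therefore have a joint distribution in the state $\Theta$, and we treat them as random variables, with $Y\ge0$.

Recall that $\mathcal M(\rho)={\rm Tr}_A[J^{T_A}(\rho\otimes\mathbb 1)]$. Together with exchangeability, this gives
$$\omega={\rm Tr}_{\rm rest}\big[Y|\Theta\rangle\langle\Theta|\big],\tag{1}$$
where the trace is over everything except $ZCB$. In particular, $\mathbb EY=1$.

We first show that $X$ is close to $Y$. The vectors $h_i\Theta$ have a common squared norm $u=\langle y_i^2\rangle\le K\langle y_i\rangle=K$. By exchangeability, any two of them have the same real inner product $w$, and $|w|\le u$. Thus
$$\mathbb E(X-Y)^2=\frac1{m^2}\Big\|\sum_{i\le m}h_i\Theta-\sum_{i>m}h_i\Theta\Big\|^2=\frac{2(u-w)}m\le\frac{4K}m.\tag{2}$$

Next, expanding the definitions gives
$$D(\omega\|\tau)-D(\omega_{CB}\|\tau_{CB})=I(Z;B|C)_\omega+D(\omega_{ZC}\|\psi_{ZC})-D(\omega_C\|\psi_C).$$
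By data processing, the right-hand side is at least $I(Z;B|C)_\omega$. We bound the two terms on the left.

Let $P_y$ be the spectral projectors of $Y$. They act only on traced-out systems, so $\tau_y={\rm Tr}_{\rm rest}[P_y|\Theta\rangle\langle\Theta|]$ is positive. We have $\tau=\sum_y\tau_y$ and, by (1), $\omega=\sum_yy\,\tau_y$. Joint convexity gives $D(\omega\|\tau)\le\mathbb E[Y\log Y]$.

For the second term, measure $X$, which acts on $CB$. By (1), the likelihood ratio of the outcome under $\omega$ relative to $\tau$ is $\hat Y=\mathbb E[Y|X]$. Hence $D(\omega_{CB}\|\tau_{CB})\ge\mathbb E[\hat Y\log\hat Y]$.

We combine these bounds and apply Jensen's inequality twice, using $\mathbb EY=\mathbb E\hat Y=1$:
$$I(Z;B|C)_\omega\le\mathbb E\Big[Y\log\frac Y{1+\hat Y}\Big]+\mathbb E\Big[\hat Y\log\frac{1+\hat Y}{\hat Y}\Big]\le\log\mathbb E\frac{Y^2}{1+\hat Y}+1 .$$
Finally,
$$\mathbb E\frac{Y^2}{1+\hat Y}=\mathbb E\frac{\hat Y^2+{\rm Var}(Y|X)}{1+\hat Y}\le1+\mathbb E(Y-X)^2,$$
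and (2) completes the proof. ∎

Applying Lemma 1 directly to $\mathcal N^{\otimes L}$ would give a max-information in place of $I(\rho)$. The next lemma, proved in Appendix A, removes this gap by measuring a few systems of the carrier.

**Lemma 2.** *Let $\psi$ be a state on $RW\mathbf A_1\cdots\mathbf A_{2m}$ that is invariant under permutations of the carriers. Let $C=\mathbf A_1\cdots\mathbf A_m$, and let $\mathbf{BE}$ result from applying $V^{\otimes L}$ to $\mathbf A_{2m}$. There are an integer $\ell\le L$, a random variable $j$, and states $\omega^j$ on $RWCB^\ell E^\ell$ with the following properties. Each $\omega^j$ arises by applying $V^{\otimes\ell}$ to a state on $RWCA^\ell$. If $\rho_j$ is the average of the $\ell$ marginals of that state on $A$, then:*

1. *$I(R;\mathbf B|WC)=\mathbb E\,I(R;B^\ell|WC)_{\omega^j}+o(L)$, and the same holds with $\mathbf E,E^\ell$ in place of $\mathbf B,B^\ell$;*
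2. *$I(R;B^\ell|WC)_{\omega^j}\le\big(L\,I(\rho_j)-\log m\big)^++\xi_j$, where $\xi_j\ge0$ and $\mathbb E\,\xi_j=o(L)$.*

*The $o(L)$ bounds depend only on $\mathcal N$.*

Now let $m=\lfloor M/L\rfloor$, and consider any input state on $R\mathbf A^M$. The shuffle commutes with the noise, so we may apply it first. We may therefore assume that the input is permutation invariant and that only the noise acts.

We give Bob the first $m$ *inputs*, $C=\mathbf A_1\cdots\mathbf A_m$, and set the last $m$ carriers aside. Write "mid" for the indices $m<i\le M-m$. By (F1),
$$I(R;\mathbf B^M)=I(R;\mathbf B_{\rm mid}|C)+O(mL),\tag{3}$$
and likewise for $\mathbf E$. Here $O(mL)=o(n)$. The chain rule gives
$$I(R;\mathbf B_{\rm mid}|C)=\sum_{i\in{\rm mid}}I(R;\mathbf B_i|W_iC),\qquad W_i=\mathbf B_{m+1}\cdots\mathbf B_{i-1}.$$

Fix $i$, and consider the $m$ carriers in $C$, the carrier $\mathbf A_i$, and $m-1$ of the carriers set aside. Their joint state with $RW_i$ is invariant under permutations of these $2m$ carriers. By Lemma 2, each term in the sum is at most $(LC_{\rm ea}(\mathcal N)-\log m)^++o(L)$. Consequently, for every input,
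$$I(R;\mathbf B^M)\le n\big(C_{\rm ea}(\mathcal N)-b\big)^++o(n).\tag{4}$$

For an entanglement-assisted code with error probability $P_e$, let $R$ consist of the message and Bob's share of the entanglement. These two parts are independent. Fano's inequality and the Holevo bound then give $(1-P_e)\log k\le I(R;\mathbf B^M)+1$. With (4), this proves Theorem 1. ∎

## 4 The quantum capacity

We now turn to quantum information, sent without assistance.

### 4.1 The quantum capacity of the shuffling channel

Define
$$Q_b(\rho)=\min\Big\{I_c(\rho),\frac{I(\rho)-b}2\Big\}=I_c(\rho)-\frac12\big(b-I_{\rm env}(\rho)\big)^+.$$

**Theorem 2.** *For every channel $\mathcal N$ and every $\beta>0$,*
$$\max_\rho Q_b(\rho)^+\;\le\;Q(\mathcal N,\beta)\;\le\;\min\Big\{Q(\mathcal N),\ \tfrac12\big(C_{\rm ea}(\mathcal N)-b\big)^+\Big\}.$$
*If $\mathcal N$ is degradable, then $Q(\mathcal N,\beta)=\max_\rho Q_b(\rho)^+$.*

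The two general bounds meet in the following cases.

**Corollary 1.** *Let $\mathcal N$ be any channel.*

1. *If $\rho$ maximizes $I(\rho)$ and $b\ge I_{\rm env}(\rho)$, then $Q(\mathcal N,\beta)=\frac12(C_{\rm ea}(\mathcal N)-b)^+$.*
2. *If $I_c(\rho)=Q(\mathcal N)$ and $b\le I_{\rm env}(\rho)$, then $Q(\mathcal N,\beta)=Q(\mathcal N)$.*

The table lists some qubit examples, all with $\rho=\mathbb 1/2$. Here $H$ is the Shannon entropy, and $H(p)$ is the binary entropy.

| Noise | Range | $Q(\mathcal N,\beta)$ |
|---|---|---|
| None | all $b$ | $(1-b/2)^+$ |
| Erasure with probability $p$ | all $b$ | $\min\{1-2p,\ 1-p-b/2\}^+$ |
| Phase flip with probability $p$ | all $b$ | $\min\{1-H(p),\ 1-(H(p)+b)/2\}^+$ |
| Pauli errors with distribution $\mathbf p$, including depolarizing noise | $b\ge H(\mathbf p)$ | $\big(1-(H(\mathbf p)+b)/2\big)^+$ |

### 4.2 Achievability

Fix $\rho$ with $Q_b(\rho)>0$, and let $f=\frac12(b-I_{\rm env}(\rho))^+$. Alice attaches to each carrier an auxiliary system $F$ of dimension $\lceil2^{fL}\rceil$. She discards it after encoding, so it becomes part of the environment. The following lemma, proved in Appendix B, shows that symmetric inputs attain the desired coherent information.

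**Lemma 3.** *There is a subspace $\mathcal H\subseteq\mathbf A\otimes F$ such that, when $V^{\otimes mL}$ is applied to the maximally mixed state on the symmetric subspace ${\rm Sym}^m(\mathcal H)$,*
$$S(\mathbf B^m)-S\big((\mathbf EF)^m\big)\ge mL\big(Q_b(\rho)-o(1)\big).$$

Divide the carriers into $L$ groups of size $m$. Fewer than $L$ carriers remain, and these are put in a fixed pure state. For each group, take a maximally entangled state between ${\rm Sym}^m(\mathcal H)$ and a reference $R_1$, so that $\log|R_1|=O(mL)$. Let $R$ collect the $L$ references, and let $G$ collect the systems $\mathbf EF$ of all groups.

The state on $RG$ consists of $L$ independent copies of a state whose conditional entropy is the left-hand side in Lemma 3. For fixed $\epsilon$, (F5) gives
$$H^\epsilon_{\min}(R|G)\ge mL^2\big(Q_b(\rho)-o(1)\big)-O(mL^{3/2})=nQ_b(\rho)-o(n).\tag{5}$$

It remains to account for the shuffle. A permutation within a group fixes every input vector, so it leaves the joint state of the reference and Bob's outputs unchanged. The shuffle is therefore equivalent to applying a random coset representative of the subgroup of such permutations. The number of cosets is
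$$\frac{M!}{(m!)^L}\le L^MM^L=2^{o(n)}.$$
Hence the full environment is $G\Gamma$, where $\Gamma$ holds the coset and the environments of the leftover carriers. We have $\log|\Gamma|=o(n)$, and the marginal on $RG$ is the one in (5).

Every positive operator satisfies $\sigma_{RG\Gamma}\le|\Gamma|\,\sigma_{RG}\otimes\mathbb 1_\Gamma$. Extend the optimal smoothed state in (5) to $\Gamma$ by Uhlmann's theorem, and apply this inequality. This gives
$$H_{\min}^\epsilon(R|G\Gamma)\ge H_{\min}^\epsilon(R|G)-2\log|\Gamma|\ge nQ_b(\rho)-o(n).$$
Fact (F4), followed by $\epsilon\to0$, shows that $Q_b(\rho)$ is achievable.

### 4.3 Intuition for Lemma 3

A symmetric input is unaffected by the shuffle, but the symmetric subspace is smaller than the whole space by a factor of about $M!$. One might expect to pay $\log M$ qubits per carrier for this. The coherent information, however, depends only on the marginals of Bob and the environment.

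Suppose that a carrier is a pair of systems of dimensions $d_B\ge d_E$, and that the channel discards the second system. Symmetry then forces Bob's systems and the environment to carry the same irreducible representation of the symmetric group. If $d_E\gg\sqrt M$, the environment can accommodate the typical representations, and Bob's entropy is nearly the same as for independent inputs. The threshold is $2\log d_E=\log M$, which is the condition $I_{\rm env}=b$.

If the environment is too small, Alice enlarges it with $F$. Each discarded qubit costs one qubit of coherent information and adds two bits to $I_{\rm env}$. This explains the factor $1/2$.

### 4.4 Converse

Bob can always perform the shuffle himself, so $Q(\mathcal N,\beta)\le Q(\mathcal N)$.

Consider a sequence of quantum codes with vanishing infidelity. As in Section 3.2, apply the shuffle at the input. Data processing and (F2) give $I(R;\mathbf B^M)\ge(2-o(1))\log k-O(1)$. Together with (4), this proves the general upper bound in Theorem 2.

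For degradable channels we use one more inequality, proved in Appendix C.

**Lemma 4.** *Let $\mathcal N$ be degradable. Apply $V^{\otimes\ell}$ to a state on $RWA^\ell$ whose average marginal on $A$ is $\rho$. Then*
$$I(R;B^\ell|W)-I(R;E^\ell|W)\le2\ell\,I_c(\rho).$$

Weak monotonicity gives $I(R;\mathbf B^M)+I(R;\mathbf E^M)\le2\log k$, so $I(R;\mathbf E^M)=o(n)$ for a reliable code. Using (3) and a telescoping sum,
$$\begin{aligned}2\log k&\le I(R;\mathbf B_{\rm mid}|C)-I(R;\mathbf E_{\rm mid}|C)+o(n)\\&=\sum_{i\in{\rm mid}}\big[I(R;\mathbf B_i|W_iC)-I(R;\mathbf E_i|W_iC)\big]+o(n),\end{aligned}\tag{6}$$
where now $W_i=\mathbf B_{m+1}\cdots\mathbf B_{i-1}\mathbf E_{i+1}\cdots\mathbf E_{M-m}$.

Apply Lemma 2 to the $i$th term, with the same $2m$ carriers as before. Up to $o(L)$, this term is the expectation of
$$\Delta_j=I(R;B^\ell|W_iC)_{\omega^j}-I(R;E^\ell|W_iC)_{\omega^j}.$$
Lemma 4 gives $\Delta_j\le2L\,I_c(\rho_j)^+$. Dropping the subtracted term and using part 2 of Lemma 2 gives
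$$\Delta_j\le L\big(I(\rho_j)-b\big)^++\xi_j+O(\log L).$$
Both bounds involve the same state $\rho_j$, so
$$\Delta_j\le2L\,Q_b(\rho_j)^++\xi_j+O(\log L).$$
Taking expectations and substituting in (6) yields $\log k\le n\max_\rho Q_b(\rho)^++o(n)$. This completes the proof of Theorem 2. ∎

## 5 Discussion

With entanglement assistance, the shuffle costs its full entropy. For unassisted quantum communication over degradable channels, the cost can be absorbed partly or entirely by the noise.

### 5.1 Comparison with indexing

The usual remedy for reordering is to reserve part of each carrier for a classical index. For the qubit erasure channel, the index occupies a fraction $b/(1-p)$ of the carrier. Even if all indices are decoded correctly, the remaining systems give a rate of only
$$(1-2p)\Big(1-\frac b{1-p}\Big).$$
For $p=1/4$ and $\beta=2$, this is $1/6$, whereas the capacity is $1/2$. For $p=1/4$ and $\beta=1$, the index does not fit in the carrier, yet the capacity is $1/4$. The codes of Section 4.2 protect the information without attempting to recover the order.

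### 5.2 Order and zero-bits

Hayden and Penington [24] showed that a channel can send qubits at rate $I_c$ while also sending a weaker resource, *zero-bits*, at rate $I_{\rm env}$. Giving up one qubit yields two more zero-bits. The rate $Q_b$ is exactly what one obtains by charging $b$ zero-bits per channel use for the order. Our proofs do not use this correspondence, and it would be interesting to find a protocol that realizes it directly.

### 5.3 Outlook

Two capacity questions remain open. For non-degradable channels and long carriers, the bounds in Theorem 2 need not meet. In the limit $\beta\to\infty$, this case includes the ordinary quantum capacity problem. We also do not determine the unassisted classical capacity, for which Theorem 1 is an upper bound. Finally, our codes rely on random coding, and efficient constructions are not known to us.

## Appendix A: Proof of Lemma 2

All implicit constants depend only on $\mathcal N$. Let $r=\lceil\sqrt L\rceil$ and $\ell=L-r$, with $L$ large enough that $\ell\ge r$. Fix a measurement $\{|e_a\rangle\langle e_a|\}$ on $A$ whose elements span the Hermitian operators.

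Choose a uniformly random set $\mathcal S$ of $r$ positions in $\mathbf A_{2m}$ and measure each of them, obtaining a string $\mathbf a$. Put $j=(\mathcal S,\mathbf a)$ and $p_j=\Pr(\mathbf a|\mathcal S)$. Apply $V$ to the other $\ell$ positions, and let $\omega^j$ be the resulting state given $j$.

For fixed $\mathcal S$, we have removed $r$ output systems and added $\mathbf a$ to the conditioning. By (F1), this changes either conditional mutual information by $O(r)=o(L)$, which proves part 1. We prove part 2 in two steps.

### A.1 Concentration given the outcome

For $\nu\in\{A,B,E\}$, let $\mathcal N_\nu$ be the identity, $\mathcal N$ or $\mathcal N^c$, respectively. For a Hermitian operator $O$ on $\nu$, let $\bar O$ be its average over the $\ell$ unmeasured positions. Let $v_j(O)$ be the variance of $\bar O$ given $j$, after $\mathcal N_\nu$ has acted on these positions. We claim that there are numbers $w_j$ such that
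$$v_j(O)\le\|O\|_\infty^2\,w_j\quad\text{for all }\nu\text{ and }O,\qquad\mathbb E\,w_j=O(1/r).\tag{7}$$

First fix $O$, and write $\mathcal N_\nu^\dagger(O)=\sum_ag(a)|e_a\rangle\langle e_a|$ with $g$ real. For $i\in\mathcal S$, set $\zeta_i=g(a_i)$ and $c_i=1/r$. For $i\notin\mathcal S$, let $\zeta_i$ be the result of measuring $O$ on the output at position $i$, and set $c_i=-1/\ell$.

For $i\ne i'$, the quantity $\mathbb E[\zeta_i\zeta_{i'}|\mathcal S]$ is the expectation in $\psi$ of $\mathcal N_\nu^\dagger(O)_i\,\mathcal N_\nu^\dagger(O)_{i'}$. It therefore does not depend on $\mathcal S$. Since $\sum_ic_i=0$ and $\kappa=\sum_ic_i^2\le2/r$, symmetry gives $\mathbb E[c_ic_{i'}]=-\kappa/(L(L-1))$. The $\zeta_i$ are bounded, so
$$\mathbb E\Big(\sum_ic_i\zeta_i\Big)^2=O(1/r).$$
The sum over $\mathcal S$ is a function of $j$, and the conditional mean minimizes the mean squared error. Hence $\mathbb E\,v_j(O)=O(1/r)$. Finally, $\sqrt{v_j}$ is a seminorm in $O$, so expanding $O$ in a fixed basis proves (7).

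Now put $\tau_j=(1-1/L)\rho_j+\mathbb 1/(L|A|)$ and $O_\nu=-\log\mathcal N_\nu(\tau_j)$. Then $\|O_\nu\|_\infty=O(\log L)$. Let $S_\nu$ be the entropy of $\mathcal N_\nu(\rho_j)$. The mean of $\bar O_\nu$ given $j$ is
$$S_\nu+D\big(\mathcal N_\nu(\rho_j)\|\mathcal N_\nu(\tau_j)\big)=S_\nu+O(1/L),$$
because $\tau_j\ge(1-1/L)\rho_j$.

Let $\eta=L^{-1/8}$, and let $P_\nu$ be the spectral projector of $\bar O_\nu$ onto $[S_\nu-\eta,S_\nu+\eta]$. Let $\epsilon_j^2$ be the largest of the three probabilities, given $j$, of falling outside $P_\nu$. Chebyshev's inequality and (7) give
$$\mathbb E\,\epsilon_j^2=O(L^{-1/4}\log^2L)=o(1).\tag{8}$$
Since $\ell\bar O_\nu=-\log\mathcal N_\nu(\tau_j)^{\otimes\ell}$, we also have
$$P_A\le2^{\ell(S_A+\eta)}\tau_j^{\otimes\ell},\qquad{\rm Tr}\,P_B\le2^{\ell(S_B+\eta)},\qquad P_E\,\mathcal N^c(\tau_j)^{\otimes\ell}P_E\le2^{-\ell(S_E-\eta)}\mathbb 1.\tag{9}$$

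### A.2 Applying Lemma 1

Define two operators on the whole carrier, with $\langle e_{\mathbf a}|$ acting on the positions in $\mathcal S$:
$$V_j=V^{\otimes\ell}\otimes\langle e_{\mathbf a}|,\qquad\tilde V_j=(P_B\otimes P_E)V^{\otimes\ell}P_A\otimes\langle e_{\mathbf a}|.$$
If $\Psi$ purifies $\psi$, then $\|V_j\Psi\|^2=p_j$. The triangle inequality gives $\|(\tilde V_j-V_j)\Psi\|\le3\epsilon_j\sqrt{p_j}$.

Suppose that $\epsilon_j\le1/6$. Then $\tilde p_j=\|\tilde V_j\Psi\|^2\ge p_j/4$, and the two normalized vectors are within trace distance $3\epsilon_j$. Apply Lemma 1 to the original state $\psi$, with $Z=RW$ and
$$\mathcal M(\cdot)=\tilde p_j^{-1}\,{\rm Tr}_{E^\ell}\big[\tilde V_j(\cdot)\tilde V_j^\dagger\big],$$
taking the range of $P_B$ as the output space.

The Choi operator $J$ of this map and the operator $\tilde p_j^{-1}{\rm Tr}_{B^\ell}[\tilde V_j\tilde V_j^\dagger]$ are complementary marginals of one vector. They therefore have the same norm. Since $\|e_{\mathbf a}\|\le1$,
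$${\rm Tr}_{B^\ell}\big[\tilde V_j\tilde V_j^\dagger\big]\le P_E\,(\mathcal N^c)^{\otimes\ell}(P_A)\,P_E\le2^{\ell(S_A-S_E+2\eta)}\mathbb 1$$
by (9). The constant in Lemma 1 thus satisfies
$$K\le\frac4{p_j}\,2^{\ell(I(\rho_j)+3\eta)}.$$
We return from the truncated state to $\omega^j$ by applying (F2) to $S(B^\ell|C)$ and $S(B^\ell|RWC)$. Using $I(\rho_j)\ge0$ and $\ell\le L$, we obtain
$$I(RW;B^\ell|C)_{\omega^j}\le\big(L\,I(\rho_j)-\log m\big)^++\xi_j,\qquad\xi_j=\log\frac1{p_j}+O(\eta L+\epsilon_jL+1).$$

If $\epsilon_j>1/6$, the same inequality follows from the trivial bound $2L\log|B|=O(\epsilon_jL)$. We have $\mathbb E\log(1/p_j)=H(\mathbf a|\mathcal S)=O(r)$, so (8) gives $\mathbb E\,\xi_j=o(L)$. Part 2 follows because $I(R;B^\ell|WC)\le I(RW;B^\ell|C)$. ∎

## Appendix B: Proof of Lemma 3

Here $S_A,S_B,S_E$ refer to the fixed state $\rho$. The choice of $f$ gives
$$I_c(\rho)-f=Q_b(\rho),\qquad S_A+S_E+2f-b\ge S_B.\tag{10}$$
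In particular, $S_A+f-b\ge Q_b(\rho)>0$.

### B.1 Choice of the subspace

The state $\rho^{\otimes L}$ has at most $(L+1)^{|A|}$ distinct eigenvalues. Let $\mathcal T$ be an eigenspace of largest total weight. The maximally mixed state $\pi_{\mathcal T}$ on it satisfies
$$\pi_{\mathcal T}\le(L+1)^{|A|}\rho^{\otimes L}.\tag{11}$$

Let $\eta=L^{-1/4}$. For any fixed state $\sigma$, Hoeffding's inequality shows that the eigenvalues of $\sigma^{\otimes L}$ outside the range $2^{-L(S(\sigma)\pm\eta)}$ have total weight $e^{-\Omega(\sqrt L)}$. The eigenvalue belonging to $\mathcal T$ is therefore in this range, and $\log\dim\mathcal T=LS_A+o(L)$. Put $\mathcal H=\mathcal T\otimes F$ and $d=\dim\mathcal H$. Then $\log d=L(S_A+f)+o(L)$, so $d\ge M$ for large $M$.

Let $P_B$ and $P_E$ project onto the corresponding ranges for $\mathcal N(\rho)^{\otimes L}$ and $\mathcal N^c(\rho)^{\otimes L}$. By (11), on input $\pi_{\mathcal T}$ both projections succeed with probability $1-o(1)$.

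Any $s$ carriers of the maximally mixed state on ${\rm Sym}^m(\mathcal H)$ are maximally mixed on ${\rm Sym}^s(\mathcal H)$, by Schur's lemma. In particular, a single carrier is in the state $\mathbb 1/d$. Its environment lies in the range of $P_E\otimes\mathbb 1_F$ with probability $1-o(1)$, so subadditivity gives
$$S\big((\mathbf EF)^m\big)\le m\,S(\mathbf EF)\le mL\big(S_E+f+o(1)\big).\tag{12}$$

### B.2 The output entropy

Fix $0\le s<m$. Let $\mathbf B$ be the output of one carrier, and let $C$ consist of $s$ other *input* copies of $\mathcal H$. We will show that, uniformly in $s$,
$$S(\mathbf B|C)\ge LS_B-o(L).\tag{13}$$
The chain rule and data processing then give $S(\mathbf B^m)\ge mL(S_B-o(1))$. Together with (10) and (12), this proves the lemma.

Let $\tilde U$ be the restriction of $(P_B\otimes P_E)V^{\otimes L}\otimes\mathbb 1_F$ to $\mathcal H$, and put $\mathcal L(\cdot)={\rm Tr}_{\mathbf EF}[\tilde U(\cdot)\tilde U^\dagger]$. Let $\alpha$ and $\gamma$ be the marginals of $\tilde U\tilde U^\dagger/d$ on $\mathbf B$ and on $\mathbf EF$. By (11) and the definitions of the projectors,
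$${\rm Tr}\,\alpha=1-o(1),\qquad{\rm Tr}\,\alpha^2\le2^{-LS_B+o(L)},\qquad{\rm Tr}\,\gamma^2\le2^{-L(S_E+f)+o(L)}.\tag{14}$$

Let $\Pi_s$ be the projector onto ${\rm Sym}^s(\mathcal H)$, and let $N_s$ be its rank. Label the distinguished carrier by $0$. Then
$$\frac{\Pi_{s+1}}{N_{s+1}}=\frac{\big(\mathbb 1+\sum_{i=1}^s{\rm SWAP}_{0i}\big)\Pi_s}{(d+s)N_s}.$$
Applying $\mathcal L$ to carrier $0$ gives the subnormalized state
$$\tilde\omega_{\mathbf BC}=\frac{\big(d\alpha+\sum_{i=1}^sH_i\big)\Pi_s}{(d+s)N_s}.$$
Here $H=(\mathcal L\otimes{\rm id})({\rm SWAP})$, and $H_i$ is $H$ acting on $\mathbf B$ and carrier $i$. The sum $\sum_iH_i$ is Hermitian and commutes with $\Pi_s$.

The operator $H$ is a partial transpose of the Choi operator of $\mathcal L$. That Choi operator has the same nonzero spectrum as $d\gamma$, and partial transposition preserves the Hilbert–Schmidt norm. Hence ${\rm Tr}\,H^2=d^2\,{\rm Tr}\,\gamma^2$. Also, ${\rm Tr}_{\mathcal H}H=d\alpha$.

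Write $\langle O\rangle={\rm Tr}[O(\mathbb 1_{\mathbf B}\otimes\Pi_s)]/N_s$. The one-carrier and two-carrier marginals of $\Pi_s/N_s$ are $\mathbb 1/d$ and $(\mathbb 1+{\rm SWAP})/(d(d+1))$. Since ${\rm Tr}[H_1H_2\,{\rm SWAP}_{12}]={\rm Tr}\,H^2$, we get, for $i\ne i'$,
$$\langle H_i^2\rangle=d\,{\rm Tr}\,\gamma^2,\qquad\langle H_iH_{i'}\rangle=\frac{d^2({\rm Tr}\,\alpha^2+{\rm Tr}\,\gamma^2)}{d(d+1)}\le{\rm Tr}\,\alpha^2+{\rm Tr}\,\gamma^2 .$$
Using $(x+y)^2\le2x^2+2y^2$ for Hermitian operators, and $s\le M\le d$, we find
$$\begin{aligned}N_s\,{\rm Tr}\,\tilde\omega^2&\le\frac2{d^2}\Big[d^2\,{\rm Tr}\,\alpha^2+sd\,{\rm Tr}\,\gamma^2+s^2\big({\rm Tr}\,\alpha^2+{\rm Tr}\,\gamma^2\big)\Big]\\&\le4\Big[{\rm Tr}\,\alpha^2+\frac Md\,{\rm Tr}\,\gamma^2\Big]\;\le\;2^{-LS_B+o(L)}.\end{aligned}$$
The last step uses (14) and the inequality in (10).

Now normalize $\tilde\omega$, whose trace is ${\rm Tr}\,\alpha=1-o(1)$. The von Neumann entropy is at least the collision entropy, so the normalized state has
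$$S(\mathbf BC)\ge\log N_s+LS_B-o(L).$$
Its marginal on $C$ is supported on ${\rm Sym}^s(\mathcal H)$, so $S(C)\le\log N_s$. It therefore satisfies (13). It differs from the true state by a projection that succeeds with probability $1-o(1)$, so the two states are within trace distance $o(1)$. By (F2), the true state satisfies (13) as well. ∎

## Appendix C: Proof of Lemma 4

Let $B\to G\tilde E$ be an isometric extension of the degrading channel. Then $\tilde E^\ell$ and $E^\ell$ have the same joint state with $RW$. Hence
$$\begin{aligned}I(R;B^\ell|W)-I(R;E^\ell|W)&=I(R;G^\ell|W\tilde E^\ell)\\&=S(G^\ell|W\tilde E^\ell)-S(G^\ell|RW\tilde E^\ell)\\&\le S(G^\ell|\tilde E^\ell)+S(G^\ell|E^\ell),\end{aligned}$$
by strong subadditivity and weak monotonicity. Conditional entropy is subadditive and concave. The last line is therefore at most $\ell\,[S(G|\tilde E)+S(G|E)]$, evaluated for one channel use with input $\rho$.

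For this input, $S(G|\tilde E)=S_B-S_E=I_c(\rho)$. If $T$ purifies $\rho$, then
$$S(GE)=S(T\tilde E)=S(TE)=S_B,$$
so $S(G|E)=I_c(\rho)$ as well. ∎
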